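\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[2]{\par\smallskip\textit{Step~#1.} #2\par\smallskip}

\begin{document}

\title[Li--Yorke sensitivity in low dimensions]{Li--Yorke sensitivity on dendrites, subshifts and the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hant\'akov\'a showed, by an infinite-dimensional nontransitive example, that Li--Yorke sensitivity does not imply Li--Yorke chaos. We settle the problem she left open for dendrite maps, shifts and triangular maps of the square. The implication fails for a surjective dendrite map, though it holds on completely regular dendrites. It fails for a transitive subshift. For triangular maps it holds under the assumption of surjectivity and fails without it.
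\end{abstract}

\maketitle

\section{Introduction and main results}

Much work in topological dynamics has been devoted to finding properties which force chaos in the sense of Li and Yorke. Positive entropy is one of them \cite{BGKM}, and so is transitivity of an infinite system with a periodic point \cite{HY}. In some spaces far less is needed. One scrambled pair is enough on the interval \cite{KS} and on graphs \cite{RS}. It is not enough for subshifts \cite{BDM}, dendrite maps \cite{Ko} or triangular maps of the square \cite{FPS}. In this paper we ask what happens in these three classes when scrambled pairs are present at every point.

Let $f$ be a continuous selfmap of a compact metric space $(X,d)$. A pair $(x,y)$ is \emph{proximal} if $\liminf_{n\to\infty}d(f^n(x),f^n(y))=0$. A proximal pair is \emph{$\eps$-scrambled} if the upper limit of the same distances exceeds $\eps$, and \emph{scrambled} if this holds for some $\eps>0$. A set is \emph{scrambled} if all pairs of its distinct points are. We compare the following two notions.
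\begin{itemize}
\item The map $f$ is \emph{Li--Yorke chaotic} if it has an uncountable scrambled set.
\item The map $f$ is \emph{Li--Yorke sensitive} if there is $\eps>0$ such that every $x\in X$ is a limit of points $y$ for which $(x,y)$ is $\eps$-scrambled. We call such points $y$ \emph{partners} of $x$.
\end{itemize}

The second notion is due to Akin and Kolyada \cite{AK}, who asked whether it implies the first; the question also appears in the survey \cite{LY}. Hant\'akov\'a \cite{Ha} gave a counterexample on a closed subset of the product of the circle and the Hilbert cube. Her system is infinite-dimensional and is not transitive, and she asked whether the implication holds in the three classes listed above. As far as we know, no finite-dimensional or transitive counterexample has appeared since. (For the separate question about minimal systems, which we do not consider, see \cite{SY}.)

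Our starting point is the work of Snoha, \v Spitalsk\'y and Tak\'acs \cite{SST} on generic chaos. They found that chaos on a dendrite depends strongly on whether the dendrite is \emph{completely regular}, that is, whether all its arcs have nonempty interior. A nowhere dense arc carries a dense null family of small subdendrites, called bushes. In \cite[Section~6]{SST} the arc is kept fixed and each bush is mapped over a short piece of the arc and onto nearby bushes. So points of the bushes can travel far, although nothing moves on the arc. We use this mechanism with the fixed arc replaced by an arbitrary surjective dendrite map, along whose pseudo-orbits the bushes travel (Proposition~\ref{P:bushes}). It leads to our main result.

\begin{maintheorem}\label{T:A}
\leavevmode
\begin{enumerate}
\item There is a continuous surjection of a dendrite which is Li--Yorke sensitive and has only countable scrambled sets.
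\item On a completely regular dendrite, every Li--Yorke sensitive map is Li--Yorke chaotic.
\end{enumerate}
\end{maintheorem}

Part (2) is easy; it shows that nowhere dense arcs cannot be avoided in (1). The difficulty in (1) comes from connectedness. A travelling bush leaves a trail behind it. Each point of the trail needs partners, these leave new trails, and so on. Thus uncountably many wandering trajectories arise, and they have to be kept from being proximal to each other. We arrange that a partner returns close to a periodic orbit without ever leaving a trail on it again. Successive generations are then pushed towards an odometer, and different trajectories can be steered to different points of it.

Since dendrites have the fixed point property, the map in (1) cannot be transitive, by \cite{HY}. For subshifts there is no such restriction.

\begin{maintheorem}\label{T:B}
There is a transitive two-sided subshift over a finite alphabet which is Li--Yorke sensitive and has only countable scrambled sets.
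\end{maintheorem}

Let $I=[0,1]$. A \emph{triangular map} is a continuous selfmap of $I^2$ of the form $F(x,y)=(f(x),g(x,y))$. Some authors include surjectivity in the definition of a dynamical system, and here the answer depends on this convention.

\begin{maintheorem}\label{T:C}
\leavevmode
\begin{enumerate}
\item Every surjective Li--Yorke sensitive triangular map is Li--Yorke chaotic.
\item There is a nonsurjective Li--Yorke sensitive triangular map which has only countable scrambled sets.
\end{enumerate}
\end{maintheorem}

The examples in Theorems~\ref{T:B} and~\ref{T:C} also consist of points travelling slowly along pseudo-orbits of a simple invariant set. That a pseudo-orbit with vanishing errors can be made into a true orbit of a larger system is a classical observation, cf.\ \cite{DF,Bo}. What we take from \cite{SST} is a way of doing this within the class of dendrites. We do not know exactly which dendrites admit a map as in Theorem~\ref{T:A}(1).

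Section~\ref{S:prelim} collects known facts. Sections~\ref{S:bushes} and~\ref{S:core} prepare the dendrite example. The three theorems are proved in Sections~\ref{S:A}, \ref{S:B} and~\ref{S:C}.

\section{Preliminaries}\label{S:prelim}

We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. Finite sets count as countable. The words proximal and ($\eps$-)scrambled will be used for pairs of arbitrary sequences in a metric space, not only for pairs of trajectories. A family of sets is \emph{null} if, for each $\delta>0$, all but finitely many of its members have diameter less than $\delta$.

For dendrites we refer to \cite[Chapter~X]{Na}. The (possibly degenerate) arc from $x$ to $y$ is denoted by $[x,y]$. Let $E'$ be a subdendrite of a dendrite $E$. The components of $E\setminus E'$ form a null family, and each of them has exactly one boundary point, its \emph{root}. Their closures are called \emph{bushes}. The \emph{first point map} $E\to E'$ is the continuous retraction which sends each bush to its root. Conversely, if we attach a countable null family of dendrites to a dendrite, each at one point, and add distances across the points of attachment, we obtain a dendrite.

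\begin{lemma}\label{L:cont}
Let a map from $E$ to a metric space be continuous on $E'$ and on every bush. If the images of the bushes form a null family, then the map is continuous.
\end{lemma}

\begin{proof}
It is enough to consider a sequence $x_k\to x$ whose terms lie in distinct bushes. The roots $e_k$ of these bushes tend to $x$, so $x\in E'$. The distance between the images of $x_k$ and $e_k$ tends to zero.
\end{proof}

A \emph{horseshoe} for a map is a pair of arcs, each of which is mapped over their union. The arcs are required to be disjoint or, for interval maps, to have disjoint interiors. If an iterate of a map has a horseshoe, then the map has positive entropy. We will also use the following results.
\begin{enumerate}
\item[(F1)] A map with positive entropy is Li--Yorke chaotic \cite{BGKM}.
\item[(F2)] An interval map with a scrambled pair is Li--Yorke chaotic \cite{KS}.
\item[(F3)] If an interval map has zero entropy, then its infinite $\omega$-limit sets contain no periodic points (Sharkovsky; see \cite[Chapter~5]{Ru}). Hence a trajectory which accumulates at a fixed point converges to it.
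\item[(F4)] Let $h$ be an interval map with no horseshoe. If $x,x'$ lie on one trajectory, $h(x)>x$ and $h(x')<x'$, then $x<x'$ (see \cite[Chapter~3]{Ru}).
\end{enumerate}

\section{Bushes travelling along pseudo-orbits}\label{S:bushes}

Let $f_0$ be a continuous surjection of a dendrite $D_0$. Let $D_0=E_0\subseteq E_1\subseteq\cdots$ be subdendrites of a dendrite $E$, with first point maps $r_n\colon E\to E_n$. Let $\gamma_n\colon E_n\to D_0$ be continuous maps such that $\gamma_0$ is the identity and
\[
\gamma_{n+1}=f_0\circ\gamma_n\quad\text{on }E_n .
\]
The \emph{track} of $x\in E$ is the sequence $x_n=\gamma_n(r_n(x))$, $n\in\NN_0$.

\begin{proposition}\label{P:bushes}
Assume that, for some $\eps>0$,
\begin{enumerate}
\item[(a)] $\sup_{x\in E}d(f_0(x_n),x_{n+1})\to0$ as $n\to\infty$;
\item[(b)] every $x\in E$ is a limit of points $y\in E$ such that the tracks of $x$ and $y$ are $\eps$-scrambled;
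\item[(c)] every subset of $E$ whose points have pairwise scrambled tracks is countable.
\end{enumerate}
Then $f_0$ extends to a continuous surjection $f$ of a dendrite $D\supseteq D_0$ which is Li--Yorke sensitive and has only countable scrambled sets.
\end{proposition}

\begin{proof}
Put $E_n=D_0$ for $n<0$. For every $n\in\ZZ$ and every component $C$ of $E\setminus E_n$, with root $e$, take a copy $\overline C\times\{n\}$ of $\overline C$ with the metric multiplied by $2^{-|n|}$. If $n\ge0$, attach it to $D_0$ by identifying $(e,n)$ with $\gamma_n(e)$. For $n<0$, fix points $e=e_0,e_{-1},e_{-2},\dots$ with $f_0(e_{k-1})=e_k$, and identify $(e,n)$ with $e_n$. These bushes form a null family, so the resulting space $D$ is a dendrite.

For $n\in\ZZ$ and $x\in E\setminus E_n$ put $q_n(x)=(x,n)$. For $n\ge0$ put also $q_n=\gamma_n$ on $E_n$. Then, for $n\ge 0$, the map $q_n\colon E\to D$ is continuous by Lemma~\ref{L:cont}, and
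\begin{equation}\label{E:close}
d(q_n(x),x_n)\le 2^{-n}\diam E\qquad(x\in E).
\end{equation}
Define $f=f_0$ on $D_0$ and $f(x,n)=q_{n+1}(x)$ for $x\in E\setminus E_n$. Then $f\circ q_n=q_{n+1}$ on the domain of $q_n$. The map $f$ is onto, because $f_0$ is onto and $E\setminus E_{n+1}\subseteq E\setminus E_n$. By the choice of the points of attachment, it is continuous on each bush.

We check that the images of the bushes form a null family. Bushes with $n<0$ are mapped onto distinct bushes. For a fixed $n\ge0$ the images $q_{n+1}(\overline C)$ form a null family by uniform continuity. Finally, $x_n=\gamma_n(e)$ for all $x\in\overline C$. So (a) and \eqref{E:close} show that $\diam q_{n+1}(\overline C)\to0$ as $n\to\infty$, uniformly in $C$. By Lemma~\ref{L:cont}, $f$ is continuous.

Every point of $D$ has the form $q_n(x)$, and $q_n$ is defined and continuous near $x$. By \eqref{E:close}, the trajectory of $q_n(x)$ is asymptotic to the track of $x$ shifted by $n$. Therefore (b) gives Li--Yorke sensitivity. By (c), a scrambled set has only countably many points in the range of each $q_n$.
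\end{proof}

\section{Pseudo-orbits of an auxiliary dendrite map}\label{S:core}

We now describe $D_0$ and $f_0$. Consider the binary tree whose \emph{vertices} of level $l\ge0$ are the residues modulo $2^l$. Its \emph{ends} are the points of the group $\ZZ_2$ of $2$-adic integers. For a vertex $w$, let $[w]\subseteq\ZZ_2$ be the corresponding residue class. If $w$ has level $l\ge1$, let $w^-$ be its parent, and let $S_w$ be a star with centre $w$ and \emph{legs} numbered by $j\in\NN_0$, the $j$th leg having length $2^{-l-j}$. We parametrize this leg linearly as $(w,j,t)$, $t\in I$, with $t=0$ at $w$. We identify the tip $(w,0,1)$ with $w^-$, so the legs with $j=0$ are the edges of the tree.

Let $B$ be the union of all the stars and $\ZZ_2$, with the path metric. At each end $m\in\NN_0\subseteq\ZZ_2$ attach an arc $A_m$ of length $2^{-m}$. We obtain dendrites
\[
B\subseteq D_0=B\cup\bigcup_{m\in\NN_0}A_m .
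\]
Let $\pi\colon D_0\to B$ be the first point map. Note that $\pi^{-1}(-1)=\{-1\}$.

Let $g\colon D_0\to D_0$ be the identity on $\ZZ_2$ and on the arcs $A_m$, and put
\[
g(w,j,t)=(w,j-1,t)\quad(j\ge1),\qquad g(w,0,t)=(w,0,\max\{0,2t-1\}).
\]
Thus $g$ fixes the vertices. The tips of the legs of $S_w$ are eventually mapped to $w^-$, and all other points of $S_w$ to $w$. The odometer $\theta\mapsto\theta-1$ permutes the vertices of each level, and so it induces an isometry $R$ of $B$ preserving the coordinates $j$ and $t$. Extend $R$ to $D_0$ by mapping $A_m$ linearly onto $A_{m-1}$ for $m\ge1$, and $A_0$ to the end $-1$. The maps $g$ and $R$ are commuting continuous surjections. We put
\[
f_0=R\circ g .
\]

It is convenient to describe points in a frame rotating with $R$. The \emph{position} of $z\in D_0$ at time $n$ is $(R|_B)^{-n}(\pi(z))$. If it equals $u$, then the position of $f_0(z)$ at time $n+1$ is $g(u)$. Some iterate of $g$ maps $u$ to a vertex or an end $p$, which we call the \emph{destination} of $z$ at time $n$. Then
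\begin{equation}\label{E:rest}
f_0^k(z)=R^{n+k}(p)\qquad\text{for all large }k.
\end{equation}

For a vertex $c$ of level $l\ge1$, let $B_c$ be the union of $[c]$ and all $S_w$ with $[w]\subseteq[c]$. This set is $g$-invariant and lies within distance $2^{-l}$ of $c$.

A \emph{plan} is a quadruple $(c,K,s,M)$ such that
\begin{itemize}
\item $c$ is a vertex of positive level and $K\subseteq[c]$ is closed;
\item either $s=c^-$ or $s\in K$;
\item $M$ is an infinite subset of $(K\cap\NN)\setminus\{s\}$.
\end{itemize}
Given a plan, let $V$ be the set of vertices $w$ with $[w]\subseteq[c]$ and $[w]\cap K\ne\emptyset$. Note that $s\notin V\cup M$.

\begin{lemma}\label{L:tour}
For every plan, every $N\in\NN$ and every $\delta>0$ there is a sequence $(z_n)_{n\ge N}$ in $D_0$ with $z_N=R^N(s)$ which has the following properties, where $J_n=[f_0(z_n),z_{n+1}]$.
\begin{enumerate}
\item The arc $J_N$ is nondegenerate, $\diam J_n<\delta$ for all $n$, and $\diam J_n\to0$.
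\item At time $n+1$, every point of $J_n$ has its position in $B_c$. With the exception of the point $f_0(z_N)$ of $J_N$, it has its destination in $V\cup M$.
\item The sequences $(z_n)$ and $(R^n(c^-))$ are proximal.
\item For every $\theta\in K$ there are times $n\to\infty$ along which both $z_n$ and $R^n(\theta)$ tend to $-1$.
\item For infinitely many $m\in M$, the point $z_m$ is the tip of $A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that we are \emph{at} $u\in B$ at time $n$ if $z_n=R^n(u)$. To \emph{wait} means to put $z_{n+1}=f_0(z_n)$; this does not change the destination. If we are at a vertex or an end $p$, to \emph{jump} to $u\in B$ means to put $z_{n+1}=R^{n+1}(u)$. Then $J_n=R^{n+1}([p,u])$. We use four moves.

\emph{Descent} from a vertex $w$ to its child $w'\in V$. Jump to a point $(w',0,t)$ with $t<1$ close to $1$, and wait until $w'$ is reached. All points of the jump, other than the first one, have destination $w'$.

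\emph{Ascent} from $w\in V\setminus\{c\}$ to $w^-$. Jump to $(w,j,1)$ with $j$ large, and wait until $w^-$ is reached. The destinations are $w$ and $w^-\in V$.

\emph{Approach.} From $c$ jump to $(c,j,t)$ with $j$ large and $t<1$ close to $1$, and wait. We pass as close to $c^-$ as we wish and come back to $c$. The only destination is $c$.

\emph{Climb.} Start at time $n$ at a vertex $w\in V$ of high level for which $M\cap[w]$ is infinite. Choose $m\in M\cap[w]$ much larger than $n$, and let $z_{n+1}$ be the tip of $A_{m-n-1}$. Then $J_n=R^{n+1}([w,m])\cup A_{m-n-1}$ is short. Now wait. The point $z_m$ is the tip of $A_0$, and at time $m+1$ we are at the end $m$. Jump back to $w$. The destinations are $m$ and the vertices in $[w,m]$, which belong to $V$.

Each move can be made with arbitrarily short arcs $J_n$, and all positions involved are in $B_c$. If $s=c^-$, we begin with a descent to $c$. If $s\in K$, we begin with a jump to a vertex $w\in V$ of high level with $s\in[w]$. In both cases we make $\diam J_N<\delta$, and (2) holds.

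We continue in rounds $k=1,2,\dots$, using arcs $J_n$ of diameter less than $\delta/k$ in round $k$. In this round we visit, by ascents and descents, all vertices of $V$ of level at most $k$, and wait $2^k$ steps at each of them. We also make one climb, and one approach to within $1/k$ of $c^-$. This gives (1), (2), (3) and (5). Let $\theta\in K$, let $k$ be large and let $w$ be the vertex of level $k$ with $\theta\in[w]$. While we wait at $w$, there is a time $n$ with $-1\in[R^n(w)]$. Then $z_n$, $R^n(\theta)$ and $-1$ all lie in $B_{R^n(w)}$. This proves (4).
\end{proof}

\section{Proof of Theorem~\ref{T:A}}\label{S:A}

\begin{proof}[Proof of Theorem~\ref{T:A}(1)]
We apply Proposition~\ref{P:bushes} to the map $f_0$ from Section~\ref{S:core}. The dendrite $E$ is obtained from $D_0$ by attaching arcs, called \emph{twigs}, in generations $1,2,\dots$. The proof has six steps.

\step{1}{We describe the data carried by a twig.}

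Each generation will be countable, so we may give the twigs $\sigma$ distinct labels $i(\sigma)\in\NN$ as they are created. The twig $\sigma$ has length $2^{-i(\sigma)}$. One of its endpoints, the root, is attached to the part already built; the other is its tip. The twig has a plan $(c_\sigma,K_\sigma,s_\sigma,M_\sigma)$, with the associated set of vertices $V_\sigma$. Here $K_\sigma$ will be a Cantor set in which $K_\sigma\cap\NN$ is dense. We put $K_\sigma^*=K_\sigma\setminus\{s_\sigma\}$, and let $M_\sigma$ consist of the terms of a one-to-one sequence in $K^*_\sigma\cap\NN$ which converges in $\ZZ_2$. The twig also has a starting time $N=N_\sigma\ge i(\sigma)$. Let $(z_n^\sigma)$ and $(J_n^\sigma)$ be given by Lemma~\ref{L:tour} with $\delta=2^{-i(\sigma)}$.

For $x\in D_0$ put $\gamma_k(x)=f_0^k(x)$, and define the destination of $x$ to be its destination at time $0$. On $\sigma$ choose points $t^\sigma_N,t^\sigma_{N+1},\dots$ which start at the root and converge strictly monotonically to the tip. Let $\gamma_{n+1}$ map $[t^\sigma_n,t^\sigma_{n+1}]$ linearly onto $J^\sigma_n$, sending $t^\sigma_n$ to $f_0(z^\sigma_n)$ and $t^\sigma_{n+1}$ to $z^\sigma_{n+1}$. On this arc put $\gamma_{k+1}=f_0\circ\gamma_k$ for $k\ge n+1$. The destination of $x\in(t^\sigma_n,t^\sigma_{n+1}]$ is defined as that of $\gamma_{n+1}(x)$ at time $n+1$. It belongs to $V_\sigma\cup M_\sigma$.

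The root $e$ of $\sigma$ will always be a point with destination $s_\sigma$. By \eqref{E:rest} we can, and do, choose $N$ so large that $\gamma_N(e)$ is already defined and equals $R^N(s_\sigma)=z_N^\sigma$. So the definitions agree at $e$.

\step{2}{We attach the twigs.}

For each $s$ which is a vertex or belongs to $\NN_0$, choose a countable dense subset of the set of points of $D_0$ with destination $s$. At each chosen point attach infinitely many twigs $\sigma$ with $s_\sigma=s$. If $s$ is a vertex, let each of its two children serve as $c_\sigma$ for infinitely many of these twigs. If $s\in\NN_0$, let $c_\sigma$ be the vertex of level $1$ with $s\in[c_\sigma]$. Put $K_\sigma=[c_\sigma]$. This is the first generation.

Suppose that a twig $\sigma$ has been constructed. For each $s\in V_\sigma\cup M_\sigma$ choose a countable dense subset of the set of points of $\sigma$, other than its endpoints, with destination $s$. At each chosen point attach infinitely many twigs $\tau$ with $s_\tau=s$. These are the \emph{successors} of $\sigma$; note that $N_\tau>N_\sigma$. If $s$ is a vertex, let $c_\tau$ be a child of $s$ belonging to $V_\sigma$. If $s\in M_\sigma$, let $c_\tau$ be the child of $c_\sigma$ with $s\in[c_\tau]$. In both cases $[c_\tau]\subsetneq[c_\sigma]$. We choose the sets $K_\tau$ for the successors of $\sigma$ so that
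\begin{equation}\label{E:disjoint}
K_\tau\subseteq K^*_\sigma,\qquad K^*_\tau\cap M_\sigma=\emptyset,\qquad K^*_\tau\cap K^*_{\tau'}=\emptyset\quad(\tau\ne\tau').
\end{equation}

To see that this is possible, call a Cantor subset of $K_\sigma$ \emph{thin} if it is nowhere dense in $K_\sigma$ and its positive integers are dense in it. Every nonempty open subset of $K_\sigma$ contains a thin set. Indeed, use a Cantor scheme of clopen sets, each with a marked positive integer, in which the two subsets chosen in a set do not cover it and one of them inherits its mark. Now enumerate the successors and treat them one by one. When $\tau$ is reached, let $Z$ be the union of $\overline{M_\sigma}$, of $K_\sigma\cap\{s_\sigma\}$ and of the finitely many thin sets chosen so far. It is closed and nowhere dense in $K_\sigma$. If $s_\tau$ is a vertex, let $K_\tau$ be a thin subset of $(K_\sigma\cap[c_\tau])\setminus Z$. If $s_\tau\in M_\sigma$, let $K_\tau$ be the union of $\{s_\tau\}$ and a sequence of such subsets converging to $s_\tau$. In both cases $K_\tau$ is thin and \eqref{E:disjoint} holds.

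\step{3}{We define $E$ and verify condition (a).}

Let $E$ be the completion of the union of $D_0$ and all twigs in the path metric. The twigs have finite total length, so $E$ is a dendrite. It has three kinds of points:
\begin{itemize}
\item the tips of twigs;
\item the \emph{ordinary} points, which are all other points of $D_0$ and of the twigs;
\item the \emph{limit} points, one for each chain $\sigma_1,\sigma_2,\dots$ in which $\sigma_1$ is of the first generation and $\sigma_{k+1}$ is a successor of $\sigma_k$.
\end{itemize}
Let $E_n$ be the union of $D_0$ and the finitely many arcs $[t^\sigma_{N_\sigma},t^\sigma_n]$ with $N_\sigma\le n$. By Step~1, $E_n$ is a subdendrite, $\gamma_n$ is continuous on it, and $\gamma_{n+1}=f_0\circ\gamma_n$ on it.

Let $x\in E$. If $r_{n+1}(x)=r_n(x)$, then $x_{n+1}=f_0(x_n)$. Otherwise $r_n(x)=t_n^\sigma$ and $r_{n+1}(x)\in(t^\sigma_n,t^\sigma_{n+1}]$ for some $\sigma$, and both $f_0(x_n)$ and $x_{n+1}$ lie in $J_n^\sigma$. We have $\diam J^\sigma_n<2^{-i(\sigma)}$, and $\diam J_n^\sigma\to0$ for each $\sigma$. This gives (a).

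\step{4}{We describe the tracks.}

If $x$ is an ordinary point with destination $p$, then $x_n=R^n(p)\in B$ for all large $n$. If $x$ is the tip of $\sigma$, then $x_n=z_n^\sigma$ for $n\ge N_\sigma$.

Let $x$ be the limit point of a chain $(\sigma_k)$. For $N_{\sigma_k}<n\le N_{\sigma_{k+1}}$, the point $r_n(x)$ lies in $\sigma_k$ and is not its root. By Lemma~\ref{L:tour}(2), at such a time $n$
\begin{equation}\label{E:limit}
x_n\text{ has its position in }B_{c_{\sigma_k}}\text{ and its destination in }V_{\sigma_k}\cup M_{\sigma_k}.
\end{equation}
The compact sets $K_{\sigma_k}\subseteq[c_{\sigma_k}]$ decrease to a single point $\theta(x)$. By \eqref{E:disjoint} and \eqref{E:limit},
\begin{equation}\label{E:theta}
\theta(x)\in K^*_{\sigma_k}\text{ for all }k,\qquad d\bigl(\pi(x_n),R^n(\theta(x))\bigr)\to0 .
\end{equation}

\step{5}{We verify condition (c).}

Let the points of $S\subseteq E$ have pairwise scrambled tracks. Since $R|_B$ is an isometry, the tracks of two ordinary points are eventually at a constant distance. So $S$ contains at most one ordinary point. There are only countably many tips. If two limit points $x,x'$ have proximal tracks, then $\theta(x)=\theta(x')$ by \eqref{E:theta}. By \eqref{E:disjoint} and \eqref{E:theta}, a chain is determined by its first twig and the point $\theta(x)$. Hence $S$ contains at most one limit point for each twig of the first generation, and $S$ is countable.

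\step{6}{We verify condition (b) with $\eps=1/2$.}

The tip of $A_0$ is at distance $1$ from $B$. Therefore Lemma~\ref{L:tour}(3)--(5) gives the following.
\begin{itemize}
\item[$(*)$] The tip of $\sigma$ and any ordinary point with destination in $K_\sigma\cup\{s_\sigma\}$ have $\eps$-scrambled tracks.
\end{itemize}

Let $x$ be an ordinary point whose destination $p$ is a vertex or belongs to $\NN_0$. By Step~2, there are twigs $\sigma$ with $s_\sigma=p$ in every neighbourhood of $x$, and $(*)$ applies.

Any other ordinary point $x$ is an end and is its own destination. Let $v_l$ be the vertex of level $l$ with $x\in[v_l]$. Then $v_l\to x$. Arbitrarily close to $v_l$ there are twigs of the first generation with $K_\sigma=[v_{l+1}]$, so $(*)$ applies again.

Let $x$ be the tip of $\sigma$. For $m$ as in Lemma~\ref{L:tour}(5), the point $t_m^\sigma$ is ordinary and has destination $m\in K_\sigma$. These points converge to $x$, and we use $(*)$ once more.

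Finally, let $x$ be the limit point of a chain $(\sigma_k)$. The tips of the twigs $\sigma_k$ converge to $x$. Fix $k$ and let $y$ be the tip of $\sigma_k$. By Lemma~\ref{L:tour}(4) and \eqref{E:theta}, there are times along which $y_n\to-1$ and $\pi(x_n)\to-1$. As $\pi^{-1}(-1)=\{-1\}$, also $x_n\to-1$ along them. So the tracks are proximal. Further, $y_m$ is the tip of $A_0$ for infinitely many $m\in M_{\sigma_k}$. At time $m$, every point of $A_0$ has destination $m$. By \eqref{E:disjoint}, such an $m$ does not belong to $M_{\sigma_l}$ for any $l>k$. So, if $m>N_{\sigma_{k+1}}$, then $x_m\notin A_0$ by \eqref{E:limit}, whence $d(x_m,y_m)\ge1$.

Thus Proposition~\ref{P:bushes} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}(2)]
Let $f$ be Li--Yorke sensitive, with constant $\eps$, on a completely regular dendrite $D$. Choose a finite tree in $D$ whose first point map moves points by less than $\eps/4$. Cut it, at its branch points and finitely many other points, into arcs $P_1,\dots,P_k$ of diameter less than $\eps/4$. Then every subcontinuum of diameter greater than $\eps$ contains some $P_i$.

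Say that an arc covers another one if its image under some $f^n$, $n\ge1$, contains it. Every arc has nonempty interior, so it covers some $P_i$. Covering is transitive. Hence there is $i$ such that every $P_j$ covered by $P_i$ covers $P_i$. It follows that every subarc of $P_i$ covers $P_i$. Take disjoint subarcs $P',P''$ with $f^{n'}(P')\supseteq P_i$ and $f^{n''}(P'')\supseteq P_i$. They form a horseshoe for $f^{n'n''}$, and (F1) applies.
\end{proof}

\section{Proof of Theorem~\ref{T:B}}\label{S:B}

We take a Cantor family of pseudo-orbits of a rotation in which no three members are pairwise proximal. To get transitivity, we let a Toeplitz sequence move us back and forth along these pseudo-orbits and from one of them to another, in the manner of the lamplighter group. All shift maps are denoted by $T$. We use the usual metric, in which a proximal pair differing at infinitely many positive places is $1/2$-scrambled.

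\step{1}{We code a rotation.}

Let $u\mapsto u+\alpha$ be a minimal rotation of $\TT^2=\mathbb C/(\ZZ+i\ZZ)$. Divide $\TT^2$ into four half-open squares of side $1/2$, with closures $Q_1,\dots,Q_4$. Let $\chi(u)\in\mathcal A=\{1,2,3,4\}$ be the number of the square containing $u$. A \emph{code} of a sequence $(u_n)$ is any sequence $(z_n)$ with $u_n\in Q_{z_n}$. Let $\Omega\subseteq\mathcal A^{\ZZ}$ be the subshift of all codes of orbits $(u+n\alpha)_{n\in\ZZ}$. We need three facts.
\begin{enumerate}
\item[(R1)] An orbit has at most four codes. Each word of $\Omega$ occurs in every code of every sufficiently long orbit segment.
\item[(R2)] For every $\delta>0$ there are $l$ and $\eta>0$ such that two $\eta$-pseudo-orbits of length $l$ with a common code start less than $\delta$ apart.
\item[(R3)] For every $l$ and all large $k$, any codes of two orbit segments of length $k$ which start at most $1/k$ apart agree at $l$ consecutive places.
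\end{enumerate}
An orbit meets the vertical sides of the squares at most once, and likewise the horizontal ones. So it has at most four codes, and each word of $\Omega$ is the only code of the segments starting in some nonempty open set. Minimality gives (R1). If (R2) failed, compactness would give $u\ne u'$ whose forward orbits have a common code. Then $v$ and $v+u'-u$ would lie in a common closed square for every $v$, which is false. For (R3), take a ball whose first $l$ images stay at a positive distance from the sides of the squares; every orbit visits it with bounded gaps.

\step{2}{We define the family of pseudo-orbits.}

Let $C=(\ZZ/2\ZZ)^{\NN}$, with coordinates $c_j\in\{0,1\}$ and unit vectors $e_j$; put $e_0=0$. Let $H_j\subseteq\mathbb C$ be the upper semicircle with endpoints $0$ and $4^{-j}$. We choose integers $0=n_0<n_1<\cdots$ with $n_k\ge2k$, and say that $s\in\ZZ$ belongs to \emph{stage} $k$ if $n_k\le|s|<n_{k+1}$. We also choose $\beta_s\in\TT^2$ and $w_{j,s}\in H_j$, depending on $s$ only through $|s|$, with the following properties.
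\begin{enumerate}
\item[(i)] For each $s$, $w_{j,s}=4^{-j}$ for all $j$ with at most one exception.
\item[(ii)] $d(\beta_{s+1},\beta_s)+\sum_j|w_{j,s+1}-w_{j,s}|\to0$ as $|s|\to\infty$.
\item[(iii)] For each $j\le k$, stage $k$ contains $k$ consecutive integers $s$ with $w_{j,s}=0$.
\item[(iv)] For each $\beta$ in some finite $1/k$-dense subset of $\TT^2$, stage $k\ge 1$ contains $k$ consecutive integers $s$ with $\beta_s=\beta$ and $w_{j,s}=4^{-j}$ for all $j$.
\end{enumerate}
It suffices to make the stages long and to move the parameters slowly, one at a time. For $s$ in stage $k$ put
\[
\Phi_s(c)=s\alpha+\beta_s+\sum_{j\le k}c_jw_{j,s}\in\TT^2 .
\]
This depends only on coordinates $c_j$ with $j\le|s|/2$. By (ii), $(\Phi_s(c))_s$ is a pseudo-orbit whose errors tend to zero as $|s|\to\infty$, uniformly in $c$.

Suppose that $c$ and $c'$ differ in at least two places, the first two being $j_1<j_2$. We claim that there is $\delta>0$, depending only on $j_1,j_2$, such that
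\begin{equation}\label{E:apart}
d(\Phi_s(c),\Phi_s(c'))\ge\delta\qquad\text{whenever }|s|\ge n_{j_2}.
\end{equation}
The sum $\sum_{j\le k}(c_j-c'_j)w_{j,s}$ has modulus at most $1/3$, so it suffices to bound this modulus from below. If $w_{j_1,s}=4^{-j_1}$, it is at least $\frac23 4^{-j_1}$. Otherwise, by (i), the sum equals $\pm(w_{j_1,s}-r)$, where $r$ is real and $\frac234^{-j_2}\le|r|\le\frac134^{-j_1}$. These numbers $r$ form a compact set disjoint from $H_{j_1}$. This proves \eqref{E:apart}.

\step{3}{We define a space $X_0$ and two homeomorphisms.}

Let $X_0$ be the disjoint union of $C\times\ZZ$ and $\Omega$. We embed it in the product of the one-point compactification of $C\times\ZZ$ and $\mathcal A^\ZZ$ by
\[
(c,s)\mapsto\bigl((c,s),(\chi(\Phi_{s+n}(c)))_{n\in\ZZ}\bigr),\qquad z\mapsto(\infty,z).
\]
The image is closed, because each $\Phi_s$ is locally constant and the errors tend to zero. So $X_0$ is compact. By (iv) and (R1), $C\times\ZZ$ is dense in $X_0$. Put
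\[
a(c,s)=(c,s+1),\qquad b(c,s)=(c+e_{|s|},s),\qquad o(c,s)=\chi(\Phi_s(c)),
\]
and $a(z)=T(z)$, $b(z)=z$, $o(z)=z_0$ for $z\in\Omega$. Clearly $o$ is continuous and $a$ is a homeomorphism. The involution $b$ is continuous too, since $\Phi_{s+n}(c)$ does not depend on $c_{|s|}$ when $|n|<|s|$. Under the group $L$ generated by $a$ and $b$, every point of $C\times\ZZ$ has a dense orbit.

\step{4}{We define a Toeplitz subshift $Y$.}

The \emph{value} of a word $v_1\dots v_l$ over $\{a,a^{-1},b\}$ is $v_l\circ\dots\circ v_1\in L$. Let $W_0$ be the empty word. For $k\ge1$ choose a word $v_1\dots v_l$ with trivial value whose nonempty prefixes take all the values of words of length at most $k$. Put
\[
W_k=W_{k-1}v_1W_{k-1}v_2\cdots v_lW_{k-1}.
\]
Each $W_k$ has trivial value. Let $Y$ consist of the two-sided sequences all of whose subwords occur in some $W_k$. For each $k$, every $y\in Y$ is a concatenation of copies of $W_k$ separated by single letters. Hence $Y$ is minimal. It also follows that every place, with at most one exception, lies in an arithmetic progression $n+q\ZZ$ on which $y$ is constant.

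Suppose that $y'\in Y$ differs from $y$ at such a place. Since $y'$ is uniformly recurrent under $T^q$, it differs from $y$ with bounded gaps. Consequently, at most three points of $Y$ are proximal to $y$.

\step{5}{We define the subshift $X$ and show that it is transitive.}

Let $F(y,\xi)=(T(y),y_0(\xi))$ on $Y\times X_0$, and write $F^n(y,\xi)=(T^n(y),\xi_n)$. Put
\[
\Pi(y,\xi)=(y_n,o(\xi_n))_{n\in\ZZ},\qquad X=\Pi(Y\times X_0).
\]
Then $X$ is a subshift on twelve symbols and a factor of $F$. So it suffices to show that $F$ is transitive.

Let $U,U'\subseteq Y\times X_0$ be nonempty and open. Denote by $[W_k]$ the cylinder of sequences in which $W_k$ starts at place $0$. For some $k$ there are $0\le n,n'<|W_k|$ and nonempty open sets $O,O'\subseteq X_0$ with
\[
F^n([W_k]\times O)\subseteq U,\qquad F^{n'}([W_k]\times O')\subseteq U'.
\]
Choose $h\in L$ with $h(O)\cap O'\ne\emptyset$. For large $l$ the word $W_l$ has a prefix of length $m>|W_k|$ which has value $h$ and is followed by $W_k$. As $W_l$ begins with $W_k$, the set $F^m([W_k]\times O)$ meets $[W_k]\times O'$. Hence $F^{m+n'-n}(U)$ meets $U'$.

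\step{6}{We show that scrambled sets in $X$ are countable.}

Fix $y\in Y$ and let $\kappa_n$ be the exponent sum of $a$ in $y_0\dots y_{n-1}$. If $\xi=z\in\Omega$, then $o(\xi_n)=z_{\kappa_n}$. If $\xi=(c,s)$, then $\xi_n=(c^{(n)},s+\kappa_n)$, where $c^{(n)}-c$ does not depend on $c$. We call $s+\kappa_n$ the \emph{counter}. It changes by at most $1$ in each step. Its range over a long interval of time is long, because $y$ contains each $W_k$ with bounded gaps.

A \emph{crossing} of an interval of integers is an interval of time over which the range of the counter is exactly that interval. It contains crossings of all subintervals. Suppose that the interval crossed lies in one stage $k\ge1$, or has a given length and is far enough from $0$. Then the coordinates changed by $b$ during the crossing are not used by the maps $\Phi_t$ with $t$ in the interval. Therefore, with $c^*$ denoting the value of $c^{(n)}$ at the start,
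\begin{equation}\label{E:frozen}
o(\xi_n)=\chi(\Phi_{s+\kappa_n}(c^*))\qquad\text{throughout the crossing}.
\end{equation}

Let $\Pi(y,(c,s))$ and $\Pi(y,(c',s))$ be proximal. Then, for every $l$, they agree during crossings of intervals of length $l$ arbitrarily far from $0$. By \eqref{E:frozen}, \eqref{E:apart} and (R2), the points $c$ and $c'$ differ in at most one place. No three distinct points of $C$ are pairwise related in this way. Similarly, if $z,z'\in\Omega$ and $\Pi(y,z)$, $\Pi(y,z')$ are proximal, then $z$ and $z'$ code the same orbit by (R2). By (R1) there are at most four such codes. By Step~4, the points of a scrambled set involve at most three sequences $y$. As $s$ takes countably many values, the set is countable.

\step{7}{We show that $X$ is Li--Yorke sensitive.}

The counter is unbounded. So, for all large $k$, it crosses the positive or the negative half of stage $k$, at times tending to infinity with $k$.

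Let $\xi=(c,s)$. The points $\xi'=(c+e_j,s)$ converge to $\xi$ as $j\to\infty$. Fix $j$. During the crossings of the intervals in (iii), the sequences $\Pi(y,\xi)$ and $\Pi(y,\xi')$ agree, so they are proximal. On an interval from (iv) they read the codes of two orbit segments at distance $4^{-j}$. By (R2), they differ there when $k$ is large.

Let $\xi=z\in\Omega$ be a code of the orbit of $u$. Take any $\xi'=(c,s)$; such points accumulate at $z$. During a crossing of a half of stage $k$, on the interval from (iv) belonging to $\beta$, the two sequences read the codes of orbit segments which differ by
\[
\beta+\sum_{j\le k}c^*_j4^{-j}+s\alpha-u .
\]
These differences form a $1/k$-dense set. One of them is within $1/k$ of $0$, which gives proximality by (R3). For large $k$ another is at distance at least $1/4$ from $0$, which gives a disagreement by (R2).

In both cases $\Pi(y,\xi')$ is a partner of $\Pi(y,\xi)$ with $\eps=1/2$. Since $\Pi$ is continuous, the proof is complete. \qed

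\section{Proof of Theorem~\ref{T:C}}\label{S:C}

\begin{lemma}\label{L:interval}
Let $f\colon I\to I$ be a continuous surjection with zero entropy. Then $h=f^2$ has a fixed point $p$ such that no other point in some neighbourhood of $p$ is proximal to $p$.
\end{lemma}

\begin{proof}
Choose $u,v$ with $f(u)=0$ and $f(v)=1$. Whatever their order, there are $a<b$ between them with $f(a)=u$ and $f(b)=v$. So $h(a)=0$ and $h(b)=1$. For $t\ge a$ put $m(t)=\max_{[a,t]}h$. Let $p$ be the least point of $[a,1]$ such that $m(t)\ge t$ for all $t\ge p$. If $p=a$, then $p=0=h(p)$. If $p>a$, then $m(t)<t$ for points $t<p$ arbitrarily close to $p$. Hence $h<p$ on $[a,p)$ and $h(p)=m(p)=p$. By (F3), it is enough to show that the $h$-trajectory $(x_n)$ of a point $x\in(a,1]\setminus\{p\}$ cannot converge to $p$.

For every $t>p$ there is $z\in(p,t]$ with $h(z)=t$, because $m(t)\ge t$. If $h(t)\le p$, then $[p,z]$ and $[z,t]$ form a horseshoe. So $(p,1]$ is invariant.

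Suppose that $x>p$ and $x_n\to p$. Replacing $x$ by an iterate, we may assume that $h(x)<x$. Then $h(z)=x>z$ for some $z>p$. For some $n$ we have $x_{n+1}<x_n<z$. This contradicts (F4) for the trajectory of $z$.

Suppose that $a<x<p$ and $x_n\to p$. By the previous paragraph, $x_n\le p$ for all $n$. Choose $t\in(x,p)$ with $m(t)<t$. The trajectory has to leave $[a,t]$, and it can do so only to the left. So $x_n<a\le x_{n-1}\le t$ for some $n$. If the trajectory never hits $p$, then $t<x_k<x_{k+1}$ for some $k$, contrary to (F4). Thus $x_N=p$ for some $N>n$. Since $h^n([x,p])\supseteq[a,p]$ and $h([a,p])\supseteq[a,p]$, there is $z\in(x,p)$ with $h^N(z)=x$. Then $[x,z]$ and $[z,p]$ form a horseshoe for $h^N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}(1)]
The base map $f$ of $F$ is surjective. If it has positive entropy, then so does $F$, and (F1) applies. Otherwise take $p$ from Lemma~\ref{L:interval}. All partners of $(p,0)$ which are close enough to it lie in the fibre $\{p\}\times I$. So the restriction of $F^2$ to this fibre has a scrambled pair, and (F2) applies.
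\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}(2)]
For $c\in\TT=\mathbb R/\ZZ$ let $\theta(c)$ be the distance from $c$ to $0$. Choose distinct points $q_j\in\TT$ and positive numbers $\delta_j\to0$, with $\delta_1=1$, such that for each $c$ we have $q_j\in(c,c+\delta_j)$ for infinitely many $j$. Choose a sequence of continuous functions $\varphi_k\colon\TT\to I$ of the following two types.
\begin{enumerate}
\item[(I)] For rationals $0<r<r'<1$, $\varphi_k=(\theta+H\circ\theta)/2$. Here $H\colon I\to I$ is continuous and nondecreasing, with $H(r)=0$ and $H(r')=1$.
\item[(II)] For some $j$, $|\varphi_k-\theta|\le\delta_j$, $\varphi_k=\theta$ outside the $1/k$-neighbourhood of $q_j$, and $\varphi_k(q_j)$ is an endpoint of $I\cap[\theta(q_j)-\delta_j,\theta(q_j)+\delta_j]$.
\end{enumerate}
We require that every pair $r,r'$, and every $j$ with either endpoint, is used infinitely often. Put $\gamma(2k-2,\cdot)=\theta$ and $\gamma(2k-1,\cdot)=\varphi_k$, and interpolate linearly in the first variable. This gives a continuous function $\gamma\colon[0,\infty)\times\TT\to I$ which is $1$-Lipschitz in that variable. For $u\ge1$ put $\Gamma(u)=\gamma(\log\log(u+2),u\bmod1)$. Define a triangular map by $F(0,y)=(0,y)$ and
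\[
F(x,y)=\Bigl(\frac{x}{1+x},\ (1-x)y+x\,\Gamma(1/x)\Bigr)\qquad(x>0).
\]

The $n$th iterate of $(1/u,y)$ has the form $(1/(u+n),y_n)$. Put $\rho_n=y_n-\Gamma(u+n)$. Since $\Gamma(u+n+1)-\Gamma(u+n)=o(1/n)$, we have
\[
(u+n)\rho_{n+1}=(u+n-1)\rho_n+o(1).
\]
Summing, we get $\rho_n\to0$. So $y_n=\gamma(\log\log n,c)+o(1)$, where $c=u\bmod 1$ will be called the \emph{parameter} of the point. The numbers $\log\log n$ tend to infinity with steps tending to zero. Hence, for points with parameters $c,c'$, the distance between the trajectories has the same lower and upper limits as
\[
\Delta(\tau)=|\gamma(\tau,c)-\gamma(\tau,c')|\qquad(\tau\to\infty).
\]

Let $c'=q_j\in(c,c+\delta_j)$ and $\theta(c')\ne\theta(c)$. The functions of type (II) give $\liminf\Delta=0$, and those of type (I) give $\limsup\Delta\ge1/2$. Such parameters $c'$ approach $c$ from the right. So every point with $x>0$ is a limit of partners, with $\eps=1/3$. The trajectory of a point with parameter $q_1$ accumulates at every point of $\{0\}\times I$. So each fixed point $(0,y)$ is the limit of its partners $(1/u,y)$, $u\equiv q_1$. Thus $F$ is Li--Yorke sensitive.

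If $c$ is none of the $q_j$, then $\varphi_k(c)\to\theta(c)$ along the functions of type (II). For two such parameters we therefore have $\liminf\Delta\ge|\theta(c)-\theta(c')|/2$. Points with equal parameters are asymptotic, and $\theta$ is at most two-to-one. So a scrambled set contains at most one point of $\{0\}\times I$, at most one point with each parameter $q_j$, and at most two other points.
\end{proof}

\end{document}
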